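\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title{The complete list of Bailey pairs in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Bailey pairs whose two sequences can be written by means of
$q$-shifted factorials in rational powers of the base, residue classes, and
indefinite sums. Every such pair is assembled from six classical families. In
particular, the tables of Bailey and Slater have no essentially new companion.
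We then show that the WP--Bailey pairs with one member well-poised and the other
in closed form fall into four families, all represented in the work of Andrews
and Berkovich. Both results rest on the fact that the Bailey transform preserves
the irreducibility of difference equations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Two sequences form a Bailey pair relative to $a$ \cite{An1,Ba} when
\begin{equation}
\beta_n=\sum_{j=0}^n\frac{\alpha_j}{(q)_{n-j}(aq)_{n+j}},
\label{BP}
\end{equation}
where $(z;p)_n=(1-z)(1-zp)\cdots(1-zp^{n-1})$, $(z)_n=(z;q)_n$ and
$(y,z)_n=(y)_n(z)_n$. This is the case $k=0$ of the relation that defines a
WP--Bailey pair \cite{An3,Br1}:
\begin{equation}
\beta_n=\sum_{j=0}^n\frac{(k/a)_{n-j}(k)_{n+j}}{(q)_{n-j}(aq)_{n+j}}\,\alpha_j .
\label{WP}
\end{equation}

Bailey's lemma turns each pair into an identity. To get an identity of the
classical Rogers--Ramanujan or Hecke type one needs both sequences explicitly,
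and iterating the lemma usually produces multiple sums. Explicit pairs have
therefore been found a few at a time. Slater \cite{Sl1,Sl2} drew her tables from
Bailey's ${}_6\psi_6$ sum. Andrews \cite{An2} and Lovejoy \cite{Lo} added pairs
in which $\alpha_j$ contains an indefinite sum, and further pairs were sought in
\cite{MSZ1,MSZ2,Si,Wa}. Andrews and Berkovich \cite{AB} observed that the
WP--Bailey tree yields only a few single-sum identities, and they went further by
feeding other pairs into it. The question behind all this work is which explicit
pairs exist. We answer it.

Throughout, $0<|q|<1$ and $a\ne0$, the products $(aq)_n$ and $(k)_n$ never
vanish, and
\[
\kappa=k/a\notin q^{\Z}.
\]
A \emph{term} is a sequence whose ratio $\beta_{n+1}/\beta_n$ is, for large $n$,
a nonzero rational function of $q^n$. Two terms are \emph{equivalent} if their
quotient is a rational function of $q^n$ for large $n$. Thus a parameter in a
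$q$-shifted factorial matters only up to powers of its base, and vanishing
factors in the products below are to be omitted.

Sequences in \emph{closed form} are defined in Section~\ref{sec:2}. They include
the periodic sequences and the terms in any base $q^{d/e}$, and they are closed
under sums, products, interlacing and indefinite summation.

Consider the following six families of terms:
\begin{gather}
\frac{(b_1b_2b_3/a)_n}{(b_1,b_2,b_3)_n},
\label{F1}\\
\frac{(b_1b_2;q^2)_n}{(a';q^2)_n(b_1,b_2)_n}\qquad(a'=a\text{ or }aq),
\label{F2}\\
\frac{(b_1b_2;p)_{2n}}{(r;p)_{2n}(b_1^2,b_2^2)_n}\qquad(p^2=q,\ r^2=a),
\label{F3}\\
\frac{(ab;q^3)_n}{(aq)_{2n}(b)_n},
\label{F4}\\
\frac{(b;p)_{3n}}{(aq)_{2n}(b^3/a)_n}\qquad(p^3=q),
\label{F5}\\
\frac{(b,a/b)_n}{(aq)_{2n}}.
\label{F6}
\end{gather}
The parameters $b$ and $b_i$ are nonzero complex numbers. In
\eqref{F1}--\eqref{F5} we also admit the limits in which some of them tend to
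$0$, and the limits in which some of them tend to $\infty$. A term equivalent to
one of these will be called \emph{classical}. Let $E$ be the shift $n\mapsto n+1$.

\begin{thm}
\label{thm:1}
For a Bailey pair relative to $a$, the following are equivalent.
\begin{enumerate}
\item[(i)] Both $\alpha$ and $\beta$ are in closed form.
\item[(ii)] For large $n$ we have $(E-R_m)\cdots(E-R_1)\beta=0$, where each $R_i$
is the ratio of a classical term.
\end{enumerate}
In particular, if $\beta$ is a term, then $\alpha$ is in closed form if and only
if $\beta$ is classical.
\end{thm}

The families themselves are not new. Slater's groups B, C and G lie in
\eqref{F1}, \eqref{F2} and \eqref{F3}, and her groups A and J lie in \eqref{F4}.
Family \eqref{F5} goes back to Bailey, and \eqref{F6} belongs to the finite triple
product identity. What is new is that there are no others, however complicated a
closed form is allowed on either side.

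Now let $k\neq0$. We call a term $\beta$ \emph{well-poised} if it is equivalent to
a term whose ratio $R(q^n)$ satisfies
\begin{equation}
R(y)\,R\Bigl(\frac1{kqy}\Bigr)=\kappa^2 .
\label{wp}
\end{equation}
This says that the upper and lower parameters pair off with product $kq$, and that
the argument is the natural one. Write $\{b\}_n=(b)_n/(kq/b)_n$.

\begin{thm}
\label{thm:2}
Let $(\alpha,\beta)$ be a WP--Bailey pair with $k\ne0$. If $\alpha$ is in closed
form and $\beta$ is a well-poised term, then $\beta$ is equivalent to one of
\begin{gather}
\{b_1\}_n\{b_2\}_n\{b_3\}_n\Bigl\{\frac{k^3}{ab_1b_2b_3}\Bigr\}_n,
\label{W1}\\
(-\kappa)^n\frac{(k^2/a';q^2)_n}{(a';q^2)_n}\{b\}_n\{a/b\}_n
\qquad(a'=a\text{ or }aq),
\label{W2}\\
(\kappa/p)^n\frac{(k/r;p)_{2n}}{(r;p)_{2n}}\{b\}_n\{a/b\}_n
\qquad(p^2=q,\ r^2=a),
\label{W3}\\
\frac{(k^2/a)_{2n}}{(aq)_{2n}}\{b\}_n\{a/b\}_n,
\label{W4}
\end{gather}
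or to a limit of \eqref{W1} or \eqref{W4} in which parameters tend, one after
another, to $0$ or $\infty$.
\end{thm}

Bressoud's inversion \cite{Br2} exchanges $(\alpha,a)$ with $(\beta,k)$, so
Theorem~\ref{thm:2} also describes the pairs in which $\alpha$ is the well-poised
member. All four families occur. With $b_1=k$ or $b=k$ they are, up to
equivalence, Singh's pair \cite[(2.4)]{AB}, the pair \cite[(3.12)]{AB}, Bressoud's
pair \cite[(4.6)]{AB}, and the inverse of the pair \cite[(3.3), (3.4)]{AB}.

In Section~\ref{sec:2} we describe the irreducible recurrences that have solutions
in closed form. Section~\ref{sec:3} carries \eqref{WP} over from sequences to
recurrences. In Section~\ref{sec:4} we compute the order of the transformed
recurrence and prove that it is irreducible. Sections~\ref{sec:5} and~\ref{sec:6}
contain the proofs of the two theorems, and Section~\ref{sec:7} says what remains
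open.

Several ideas are borrowed. Our closed forms are the $q$-analogue of the
Liouvillian sequences of Hendriks and Singer \cite{HS}. The order is computed by
the method of Gosper \cite{Go}, in the cohomological form of Aomoto \cite{Ao}.
That an invertible transform should preserve irreducibility is the principle of
Katz's middle convolution \cite{Ka}, which Rains \cite{Ra} has developed for
symmetric elliptic difference equations. We prove everything that we need from
these sources.

We abbreviate $(zu,z/u)_\infty$ to $(zu^{\pm})_\infty$, and $(1-zu)(1-z/u)$ to
$(1-zu^\pm)$.

\section{Closed forms}
\label{sec:2}

Put $u=\sqrt a\,q^j$ and $U=u+1/u$. Let $\cS$ be the space of sequences indexed by
$j$, two sequences being identified when they agree for large $j$. The field
$\C(u)$ acts on $\cS$, and the shift $T$ satisfies $Tf(u)=f(qu)T$.

A \emph{module} is a vector space over $\C(u)$ with an additive bijection $T$
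obeying this rule. Its \emph{factors} are its simple subquotients. A term
generates a module of dimension one, and two terms are equivalent exactly when
their modules are isomorphic. For sequences indexed by $n$ we use the same
language, with $x=\sqrt a\,q^n$ and $E$ in place of $u$ and $T$.

A finite-dimensional module $N$ is \emph{solvable} if, for some $d,e\ge1$, the
space $N\otimes\C(u^{1/e})$ has a complete flag stable under $T^d$. A sequence is
\emph{in closed form} if it lies in a solvable submodule of $\cS$. Subquotients,
extensions and tensor products of solvable modules are solvable, and this gives
the closure properties stated above.

Call an operator $L\in\C(u)[T^{\pm1}]$ solvable if the quotient by the left ideal
that it generates is a solvable module. If $L$ is solvable and $L\alpha$ is in
closed form, then so is $\alpha$.

A module is \emph{symmetric} if it carries an additive involution $\sigma$ with
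$\sigma f(u)=f(1/u)\sigma$ and $\sigma T=T^{-1}\sigma$. The $\sigma$-fixed vectors
then form a space $N^+$ over $\C(U)$ of dimension $\dim N$. Any module $N_1$ gives
a symmetric module $N_1\oplus\sigma N_1$, which is solvable if $N_1$ is.

\begin{lem}
\label{lem:1}
Let $N$ be a simple solvable module. Then
\[
N=\bigoplus_{i=0}^{d-1}T^i\ell,\qquad \ell=\C(w)t,\qquad
T^d\bigl(f(w)t\bigr)=f(pw)S(w)t,
\]
where $u=\gamma w^e$ with $\gamma\in\C^*$, $p^e=q^d$ and $S\in\C(w)$. If $D=de>1$,
then no choice of $t$ gives $S=cw^{iD}$ with $c\in\C$ and $i\in\Z$.

If $N$ is also symmetric, we can arrange that $\gamma^2\in q^\Z$ and that some
$\sigma_1=T^i\sigma$ preserves $\ell$ and satisfies $\sigma_1f(w)=f(1/w)\sigma_1$.
\end{lem}

\begin{proof}
Let $w=u^{1/e}$, and let $\mu_e$ be the Galois group of $\C(w)/\C(u)$. The abelian
group $G=\langle T\rangle\times\mu_e$ acts semilinearly on
$\tilde N=N\otimes\C(w)$. By Galois descent, $\tilde N$ has no proper nonzero
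$G$-stable subspace.

Choose $e$, and a subgroup $G_1$ stabilizing a line $\ell$, so that first
$[G:G_1]$ and then $e$ is least. Descent gives $G_1\cap\mu_e=1$. So $G_1$ is
generated by some $\zeta T^d$ with $\zeta\in\mu_e$, and it has index $D$. This
generator multiplies $w$ by a number $p$ with $p^e=q^d$.

Suppose that $g\ell\cong\ell$ as $G_1$-modules for some $g\notin G_1$. Then there
is a $g$-semilinear bijection $\phi$ of $\ell$ commuting with $G_1$. The map
$\psi\mapsto g\psi\phi^{-1}$ is linear on the finite-dimensional complex space
$\operatorname{Hom}_{G_1}(\ell,\tilde N)$. The image of an eigenvector is a line
stable under $G_1$ and $g$, contrary to our choice.

Hence the lines $g\ell$, for $g\in G/G_1$, are pairwise nonisomorphic. It follows
that $\tilde N$ is their direct sum and has no other $G_1$-stable line. Projecting
$N=\tilde N^{\mu_e}$ to $\bigoplus_{i<d}T^i\ell$ proves the first assertion.

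Every $g\in G$ multiplies $w^D$ by a power of $p$. So $S=cw^{iD}$ would make all
the lines $g\ell$ isomorphic, which proves the second assertion.

Finally, extend $\sigma$ to $\tilde N$ by $w\mapsto1/w$. The line $\sigma\ell$ is
$G_1$-stable, so it equals some $g\ell$. The involution $g^{-1}\sigma$ preserves
$\ell$ and sends $w$ to $c/w$ for a constant $c$. We rescale $w$ to make $c=1$.
\end{proof}

A nonzero solvable symmetric module with no proper nonzero symmetric submodule
will be called \emph{minimal}. It is either simple (\emph{type I}) or equal to
$N_1\oplus\sigma N_1$ with $N_1$ simple (\emph{type II}). In type II the data of
Lemma~\ref{lem:1} refer to $N_1$, and we take $\gamma=1$.

\section{The Bailey transform of a module}
\label{sec:3}

For $m,l\in\Z$ put
\[
K_{m,l}(x,u)=\frac{(q^{1+m}xu^\pm)_\infty}{(\kappa q^{-l}xu^\pm)_\infty},
\qquad K=K_{0,0}.
\]
Up to a constant, $K$ is the kernel in \eqref{WP}, and it vanishes for $j>n$. We
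have
\begin{equation}
\begin{gathered}
K_{m-1,l}=(1-q^mxu^\pm)K_{m,l},\qquad
K_{m,l-1}=(1-\kappa q^{-l}xu^\pm)K_{m,l},\\
EK_{m,l}=K_{m+1,l-1}.
\end{gathered}
\label{Krel}
\end{equation}
For $c\in\C^*$, let $\cK_c$ be the one-dimensional module generated by $K(x,c)$.
It is the module of the term
\begin{equation}
\frac{(\kappa b,\kappa a/b)_n}{(b,a/b)_n},\qquad b=c\sqrt a .
\label{Kc}
\end{equation}

Given a module $N$, let $\cV(N)$ be the union of the spaces
$(N\otimes_\C\C(x))K_{m,l}$ inside $N\otimes_{\C(u)}\C(u,x)K$. The operators $T$
and $E$ act on $\cV(N)$ and commute. For symmetric $N$ we define a module in the
variable $x$ by
\[
\cH(N)=\cV(N)\big/\bigl((T-1)\cV(N)+(\sigma-1)\cV(N)\bigr).
\]
Brackets denote classes in $\cH(N)$. The functor $\cH$ is right exact.

\begin{lem}
\label{lem:2}
If \eqref{WP} holds and $\alpha$ is in closed form, then every factor of the module
generated by $\beta$ is either $\cK_{\sqrt a}$ or a factor of $\cH(N)$ for some
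minimal $N$.
\end{lem}

\begin{proof}
Let $\alpha$ lie in the solvable module $N_1\subset\cS$. Sum an element of
$\cV(N_1)$ over all $j\ge j_0$, where $j_0$ is large. For each $n$ this is a finite
sum, and each single value of $j$ contributes an element of $\cK_{\sqrt a}$.
Summation therefore gives a homomorphism
\[
\cH(N_1\oplus\sigma N_1)=\cV(N_1)/(T-1)\cV(N_1)\longrightarrow\cS/\cK_{\sqrt a}.
\]
Its image contains $\beta$. Now filter $N_1\oplus\sigma N_1$ so that the quotients
are minimal, and use right exactness.
\end{proof}

Next we trade multiplication on one side for a difference operator on the other.
Put
\[
X=x^{-1}+\kappa x,\qquad \varphi(u)=u+\kappa/u,\qquad K_m=x^{2m}K_{m,m}.
\]
Pairing the linear factors gives
\begin{align*}
K_{m-1}&=(X-\varphi(q^mu))\,(X-\varphi(q^m/u))\,K_m,\\
TK_{m-1}&=(X-\varphi(q^m/u))\,(X-\varphi(q^{m-1}/u))\,K_m,\\
T^{-1}K_{m-1}&=(X-\varphi(q^mu))\,(X-\varphi(q^{m-1}u))\,K_m .
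\end{align*}
Since $\kappa\notin q^\Z$, the four roots appearing here are distinct, and the
three quadratics are linearly independent over $\C(u)$. So each $P\in\C[X]$ of
degree at most two has a unique expression
\begin{equation}
P(X)K_m=\bigl(c_+(u)T+c_0(u)+c_-(u)T^{-1}\bigr)K_{m-1}.
\label{PK}
\end{equation}
By uniqueness $c_-(u)=c_+(1/u)$ and $c_0\in\C(U)$. Setting $X=\varphi(q^mu)$ shows
that $c_+(u)=P(\varphi(q^mu))\,c(u)$, where $c\ne0$ does not depend on $P$. The
operator
\[
L_{P,m}v=T^{-1}(c_+v)+c_0v+T(c_-v)
\]
preserves $N^+$, and
\begin{equation}
P(X)[vK_m]=[(L_{P,m}v)K_{m-1}].
\label{LP}
\end{equation}

The classes $[vK_m]$ with $v\in N^+$ span $\cH(N)$ over $\C(x)$. Repeated use of
\eqref{LP} shows that
\begin{equation}
\text{a $\C[X]$-linear combination of such classes is again such a class.}
\label{single}
\end{equation}

\begin{lem}
\label{lem:3}
Let $N$ be minimal and let $W$ be a submodule of $\cH(N)$. Let $M$ be the set of
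$v\in N^+$ such that $[vK_m]\in W$ for some $m$. If $v\in M$, then $[vK_m]\in W$
for all large $m$. Moreover $M$ is a $\C[U]$-module, and either $M=0$ or
$\C(U)M=N^+$.
\end{lem}

\begin{proof}
By \eqref{Krel}, the quotients of $E^{-1}K_m$, $K_m$ and $EK_m$ by $K_{m+1}$ span
the polynomials of degree at most two in $U$ over $\C(x)$. So if $W$ contains
$[vK_m]$, it contains $[vK_{m+1}]$ and $[UvK_{m+1}]$. This proves the first two
assertions.

Let $v\in M$ and let $m$ be large. By \eqref{LP}, $L_{1,m}v$ and $L_{X,m}v$ lie in
$M$. Because $\varphi(q^{m-1}u)\ne\varphi(q^{m-1}/u)$, these two vectors and $v$
span the same space over $\C(u)$ as $T^{-1}v$, $v$ and $Tv$. Hence $\C(u)M$ is a
symmetric submodule of $N$. It is $0$ or $N$, and in the second case
$\C(U)M=N^+$.
\end{proof}

\section{Order and irreducibility of the transform}
\label{sec:4}

Fix a minimal $N$, with the notation of Lemma~\ref{lem:1}, and put $\xi=\gamma x$.
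An \emph{orbit} is a coset of $p^\Z$. The \emph{degree} of a Laurent polynomial in
$w$ is the largest absolute value of an exponent. Zeros and poles at $0$ and
$\infty$ are ignored. A function is symmetric or antisymmetric according to its
behavior under $w\mapsto1/w$.

We write $S=A_0(w)/B_0(pw)$ with Laurent polynomials $A_0$ and $B_0$. In type II we
multiply $t$ by a rational function so that no orbit contains both a zero of $A_0$
and a zero of $B_0$.

In type I we choose $t$ with $\sigma_1t=-t$. Then $S(w)S(1/pw)=1$, and by Hilbert's
Theorem~90 we may take $B_0(w)=A_0(1/w)$. Multiplying $t$ by $(1-bw^\pm)$
multiplies $A_0$ by $(1-bpw)/(1-bw)$, so a zero of $A_0$ can be moved along its
orbit. Two zeros with product $1/p$ cancel from $S$. We may therefore assume that
\begin{gather}
\text{all zeros of $A_0$ satisfy $|w|\le1$,}
\label{N1}\\
\text{no two zeros of $A_0$, counted with multiplicity, have product in $p^\Z$.}
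\label{N2}
\end{gather}

Put $K'_{m,l}=K_{m,l}(\xi,w^e)$ and $K'=K'_{0,0}$. If $\gamma^2=q^{\pm i}$ with
$i\ge0$, then $K'_{m,l}/K_{m+i,l+i}$ and $K_{m,l}/K'_{m+i,l+i}$ are Laurent
polynomials in $u$, of degree bounded independently of $m$ and $l$. So we may use
$K'$ in place of $K$.

Since $N$ is the direct sum of the translates of $\ell$, the space $\cH(N)$ consists
of the expressions $f\,tK'_{m,l}$ modulo $T^d-1$ and, in type I, modulo
$\sigma_1-1$. Here $f\in\C(x)(w)$ has poles only at constants. We have
\[
\frac{T^dK'_{m,l}}{K'_{m,l}}=\frac{\Phi(w)}{\Phi(1/pw)},\qquad
\Phi(w)=\prod_{i=0}^{d-1}(1-q^{m-i}\xi w^{-e})(1-\kappa q^{i-l}\xi w^e).
\]
Set $A=A_0(w)\Phi(w)$ and $B=B_0(w)\Phi(1/w)$, and define
\[
\nabla g=g(p^{1/2}w)A(w)-g(p^{-1/2}w)B(w).
\]
Then
\begin{equation}
(\nabla g)\,tK'_{m,l}=(T^d-1)\bigl(g(p^{-1/2}w)B(w)\,tK'_{m,l}\bigr).
\label{exact}
\end{equation}
Unless otherwise stated, $f$ and $g$ are Laurent polynomials over $\C(x)$. In type I
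it is always understood that $g$ is symmetric and $f$ is antisymmetric.

Let $\nu_-$ and $\nu_+$ be the least and the greatest exponent occurring in $A$ or
$B$. With subscripts denoting coefficients, the extreme coefficients of $\nabla w^i$
are
\begin{equation}
p^{i/2}A_{\nu_\pm}-p^{-i/2}B_{\nu_\pm}.
\label{ext}
\end{equation}
Each of them vanishes for at most one $i$. The cokernel of $\nabla$ can therefore be
computed on polynomials $g$ of bounded large degree. Counting dimensions gives
\begin{equation}
\dim\coker\nabla-\dim\ker\nabla=\delta(A,B):=
\begin{cases}\nu_+-1&\text{in type I,}\\ \nu_+-\nu_-&\text{in type II.}\end{cases}
\label{index}
\end{equation}

Let $H\subset\cH(N)$ be the space of classes $[f\,tK']$.

\begin{lem}
\label{lem:4}
\textup{(a)} For all $m$ and $l$, the map $f\mapsto[f\,tK'_{m,l}]$ identifies
$\coker\nabla$ with $H$. The space $H$ is a submodule of dimension $\delta(A,B)$.

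\textup{(b)} Every factor of $\cH(N)/H$ is some $\cK_c$.

\textup{(c)} Let $0\ne h\in\C[w^{\pm1}]$. For every $f$ there is a $g$ such that $h$
divides $f-\nabla g$, and $\deg g$ is bounded independently of $f$, $m$ and $l$.
\end{lem}

\begin{proof}
(a) Suppose that $[f\,tK'_{m,l}]=0$. By \eqref{exact}, and by averaging over
$\sigma_1$ in type I, we have $f=\nabla g$ with $g$ rational. We claim that $g$ has
no poles.

If $g$ has poles on an orbit, then the two extreme ones force a zero of $A$ and a
zero of $B$ on a common orbit. This is impossible for orbits that depend on $x$,
because $\kappa\notin q^\Z$. For constant orbits it has been excluded in type II. In
type I, a constant pole $c$ of largest modulus has $|c|\ge1$ and forces
$A_0(p^{-1/2}c)=0$, contrary to \eqref{N1}. This proves the claim, so
$\coker\nabla$ embeds in $\cH(N)$.

If $\nabla g=0$ with $g\neq 0$, then $A$ and $B$ would have equally many zeros on each
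orbit. This fails on the orbit of a zero of $\Phi$. So $\coker\nabla$ has dimension
$\delta(A,B)$, which does not depend on $m$ and $l$. The images increase with $m$
and $l$, hence they coincide. By \eqref{Krel} their common value is stable under
$E^{\pm1}$.

(b) The quotient is spanned by the polar parts of rational functions $f$ at constant
points $w=c$. Filtering by the order of the pole gives copies of $\cK_{\gamma c^e}$.

(c) It is enough to prescribe finitely many Taylor coefficients of $g$ so that
$\nabla g=f$ holds to a given order at finitely many given points of a constant orbit
$O$. Then $g$ is found by interpolation, and the number of conditions depends only on
$h$.

The equation at $w$ links the expansions of $g$ at $p^{1/2}w$ and $p^{-1/2}w$. In
type II, and in type I with $O\ne O^{-1}$, one of $A$ and $B$ has no zero on $O$. The
equations can then be solved one after another. In type I those on $O^{-1}$ follow by
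symmetry.

There remains type I with $O=O^{-1}$. Then $O\subset\epsilon p^{\Z/2}$ with
$\epsilon=\pm1$, and we need only consider points with $|w|\ge1$. By \eqref{N1},
$A(w)\ne0$ for $|w|>1$. So we may choose the outermost expansion of $g$ freely and
solve inwards. One condition is left, at $w=\epsilon$:
\begin{itemize}
\item if $\epsilon\notin O$, the antisymmetric part of $g$ must vanish there;
\item if $\epsilon\in O$, the antisymmetric part of $g(p^{-1/2}w)B(w)$ is prescribed
there.
\end{itemize}
By \eqref{N2}, $B$ has at most one zero on $O$, and that zero is simple. So the free
choice allows us to change the function in question by any expansion that vanishes at
$\epsilon$. Every antisymmetric expansion vanishes there, so the last condition can be
met.
\end{proof}

Call an end $w=0$ or $w=\infty$ \emph{resonant} if the corresponding coefficient
\eqref{ext} vanishes for some $i\in\Z$. In type I the two ends count as one. If
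$\kappa=0$ there is no resonance, because the two parts of \eqref{ext} involve
different powers of $x$. In that case we put $H^\circ=H$.

Let $\kappa\ne0$. Give $f\,tK'_{m,l}$ the \emph{order} $\deg f-e(m+l)$. By
\eqref{Krel} this is well defined and is preserved by $E$. Let $H^{(j)}$ be the
submodule spanned by the classes of order at most $j$. Since $EK'/K'\to\kappa/q$ at
both ends, every factor of $H^{(j)}/H^{(j-1)}$ is the module of the term $\kappa^n$.

A resonance occurs at $i=\pm e(m+l)+\text{const}$, that is, at one fixed order. An
extreme monomial of any other order can be removed by subtracting some $\nabla g$,
once $m+l$ is large. Hence $H^{(j)}$ is the same for all $j$ below the resonant orders,
and we call this submodule $H^\circ$. It satisfies
\begin{equation}
\dim H/H^\circ\le\text{number of resonant ends}.
\label{codim}
\end{equation}

The following lemma is the main step.

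\begin{lem}
\label{lem:5}
If a submodule $W$ of $\cH(N)$ contains $[vK_m]$ for some $m$ and some nonzero
$v\in N^+$, then $W\supset H^\circ$. In particular, if $\kappa=0$, then $H$ is simple
or zero.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:3} we have $\C(U)M=N^+$. The space $\C[w^{\pm1}]t$ is finitely
generated over $\C[U]$. So there is a nonzero $h\in\C[U]$ with
$h(1+\sigma)w^it\in M$ for every $i$. Consequently, for each fixed $\Delta$ and all
large $m$,
\begin{equation}
[h\,w^i\,tK'_{m,m}]\in W\qquad(|i|\le\Delta).
\label{inW}
\end{equation}

Take an element of $H^\circ$ and write it as $[f\,tK'_{m,m}]$ with $m$ large and, if
$\kappa\ne0$, with order below the resonant ones. Removing extreme monomials, we make
$\deg f$ bounded independently of $m$. By Lemma~\ref{lem:4}(c) we may then make $f$
divisible by $h$, while its degree stays bounded. The element now lies in $W$ by
\eqref{inW}.

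If $\kappa=0$, then $\C(X)=\C(x)$. By \eqref{single}, every nonzero submodule of
$\cH(N)$ then satisfies the hypothesis.
\end{proof}

We close this section with the contiguous relations of the Askey--Wilson and
Nassrallah--Rahman integrals \cite[Chapter~6]{GR}. In type I, suppose that $A$ is
proportional to
\begin{equation}
w^{-s}\prod_{i=1}^{2s}(1-a_iw),
\label{Aform}
\end{equation}
where either $s=2$, or $s=3$ and $a_1\cdots a_6=1$. Put
$\langle b\rangle=[(1-bw^\pm)(w-1/w)\,tK'_{m,l}]$. Then
$\nabla1=(w-1/w)\lambda(w+1/w)$ with $\lambda$ linear, and
\[
\lambda(a_1+1/a_1)=-a_1^{1-s}\prod_{j\ne1}(1-a_1a_j).
\]
Since $\nabla 1$ has class zero, linear interpolation gives
\begin{equation}
\langle a_1\rangle=\Bigl(\frac{a_2}{a_1}\Bigr)^{s-2}
\prod_{j\ge3}\frac{1-a_1a_j}{1-a_2a_j}\;\langle a_2\rangle .
\label{NR}
\end{equation}
For $s=2$ the leading coefficient of $\lambda$ is $a_1a_2a_3a_4-1$, so that also
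\begin{equation}
\langle a_1\rangle=
\frac{(1-a_1a_2)(1-a_1a_3)(1-a_1a_4)}{1-a_1a_2a_3a_4}\;\langle0\rangle .
\label{AW}
\end{equation}
Multiplying the summand by $(1-a_1w^\pm)$ replaces $a_1$ by $pa_1$, so these relations
can be iterated. The $a_i$ may be algebraic over $\C(x)$. We allow $a_j=\infty$, which
means a factor $w$ in \eqref{Aform} and the corresponding limit in \eqref{NR} and
\eqref{AW}.

\section{The classical Bailey pairs}
\label{sec:5}

In this section $\kappa=0$, and we prove Theorem~\ref{thm:1}. Condition (ii) says that
$\beta$ generates a finite-dimensional module all of whose factors are modules of
classical terms.

\subsection*{Necessity}
Assume (i), and let $\Gamma$ be a factor of the module generated by $\beta$. By
\eqref{Kc}, each $\cK_c$ belongs to \eqref{F1} with $b_3=0$. By Lemmas~\ref{lem:2},
\ref{lem:4} and~\ref{lem:5}, we may therefore suppose that $\Gamma=H\ne0$ for some
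minimal $N$.

We count the formal solutions of $\Gamma$ in two ways. Since $\Gamma$ is simple and
solvable, Lemma~\ref{lem:1} applies to it in the variable $x$. Let $\ell'=\C(w')t'$ be
its line. Consider a homomorphism from $\Gamma$ to a module $\C((x))\mathbf e$ of rank
one over $\C((x))$. It is determined by its restriction to $\ell'$, which has the form
$ft'\mapsto\operatorname{Tr}(fy)\,\mathbf e$ with $y\in\C((w'))$. Compatibility with
the shift is a first-order equation for $y$. So these homomorphisms form a complex space
of dimension at most one. The same holds with $\C((1/x))$ in place of $\C((x))$.

On the other hand, let $\nabla_0$ be the operator $\nabla$ formed over $\C$ with
$(A_0,B_0)$ in place of $(A,B)$. Each $K'_{m,0}$ is a power series in $x$ with constant
term $1$, whose coefficients are symmetric Laurent polynomials in $w$. Moreover
\[
(\nabla g)K'_{m,0}=\nabla_0\tilde g,\qquad
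\tilde g(w)=g(w)\,\Phi(p^{-1/2}/w)\,K'_{m,0}(p^{1/2}w),
\]
and $\tilde g$ is symmetric if $g$ is. Let $\psi$ be a linear form on
$\coker\nabla_0$, applied coefficientwise. By Lemma~\ref{lem:4}(a),
\[
[f\,tK'_{m,0}]\longmapsto\psi(fK'_{m,0})
\]
is a homomorphism $H\to\C((x))$. Its constant term recovers $\psi$. From
\eqref{index} we conclude that $\delta(A_0,B_0)\le1$.

At $x=\infty$ we replace $K'_{m,0}$ by
\[
\frac{E^m\mathbf e}{(q^{-m}w^{\pm e}/\xi)_\infty},\qquad E^{-1}\mathbf e=\xi^2\mathbf e .
\]
These series in $1/x$ also satisfy \eqref{Krel}. Under $w\mapsto pw$ they behave like
$K'_{m,0}$, with $w^D\Phi$ in place of $\Phi$. The same argument therefore applies, and
altogether
\begin{equation}
\delta(A_0,B_0)\le1,\qquad \delta(w^{-D}A_0,\,w^DB_0)\le1 .
\label{two}
\end{equation}

\emph{Type I.} By \eqref{two}, the exponents of $A_0$ lie between $D-2$ and $2$. So
$D\le4$. If $D=4$ then $S=p^2w^4$, which Lemma~\ref{lem:1} excludes. Hence $D\le3$.

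The exponents of $A$ lie between $-2$ and $2$, so $A$ has the form \eqref{Aform} with
$s=2$. The space $H$ has dimension one and is spanned by $\eta=[(w-1/w)tK']$. Of the
four parameters $a_i$, exactly $D$ come from $\Phi$. They are the $e$-th roots of
$q^i/\xi$ for $0\le i<d$. Call the others $1/c_1,1/c_2,\dots$. They do not include both
$0$ and $\infty$, since $H\ne0$.

The operator $E^{-1}$ multiplies $K'$ by $\xi^2\prod(1-zw^\pm)$, where $z$ runs over the
$e$-th roots of $1/\xi$. Applying \eqref{AW} once for each $z$, we find
$E^{-1}\eta=\rho\,\eta$, with $\rho$ as follows:
\[
\begin{array}{c|c}
(d,e)&\rho\\ \hline
(1,1)&\dfrac{(1-c_1\xi)(1-c_2\xi)(1-c_3\xi)}{1-c_1c_2c_3\xi}\rule{0pt}{20pt}\\[11pt]
(2,1)&\dfrac{(1-\xi^2/q)(1-c_1\xi)(1-c_2\xi)}{1-c_1c_2\xi^2/q}\\[11pt]
(1,2)&\dfrac{(1+\xi)(1+\xi/p)(1-c_1^2\xi)(1-c_2^2\xi)}{(1+c_1c_2\xi)(1+c_1c_2\xi/p)}\\[11pt]
(3,1)&\dfrac{(1-\xi^2/q)(1-\xi^2/q^2)(1-c_1\xi)}{1-c_1\xi^3/q^3}\\[11pt]
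(1,3)&\dfrac{(1-\xi^2)(1-\xi^2/q)(1-c_1^3\xi)}{(1-c_1\xi)(1-c_1\xi/p)(1-c_1\xi/p^2)}
\end{array}
\]
Here $\xi=\gamma\sqrt a\,q^n$ with $\gamma^2\in q^\Z$. Reading $\rho$ as
$\beta_{n-1}/\beta_n$, we obtain \eqref{F1}--\eqref{F5} in this order, up to
equivalence.

\emph{Type II.} Let $i$ be an exponent of $A_0$ and $i'$ an exponent of $B_0$. By
\eqref{two}, $|i-i'|\le1$ and $|i-i'-2D|\le1$. So $D=1$ and $i-i'=1$, which means that
$S=zu$ for a constant $z$. We may take $A=z(u-x)$ and $B=1-xu$, and $H$ is spanned by
$\eta=[tK]$. From $\nabla1$ and $\nabla u^{-1}$ we get
\[
[u\,tK]=\frac{1+zx}{z+x}\,\eta,\qquad [u^{-1}tK]=\frac{z+qx}{q+zx}\,\eta .
\]
Since $E^{-1}K=(1+x^2-xU)K$, it follows that
\[
\rho=\frac{(1-x^2)(1-x^2/q)}{(1+x/z)(1+zx/q)}.
\]
This is \eqref{F6}, and (ii) is proved.

\subsection*{Sufficiency}
Every sequence $\beta$ has a unique partner $\alpha$ under \eqref{BP}. For $j\geq1$ it is
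given by the inversion formula \cite{An1}
\[
\alpha_j=(1-aq^{2j})\sum_{n=0}^j
\frac{(-1)^{j-n}q^{\binom{j-n}2}(aq)_{j+n-1}}{(q)_{j-n}}\,\beta_n .
\]
Let $\cC$ be the space of those $\beta$ whose partner is in closed form. The formula shows
that $\cC$ contains the finitely supported sequences, so we may regard it as a subspace of
$\cS$.

Write $L_P=L_{P,1}$, and put
\[
\hat L_P=x^2P(1/x)E,\qquad \hat U=x+x^{-1}-x^{-1}E^{-1}.
\]
If $L$ is a noncommutative polynomial in $U$ and the $L_P$, let $\hat L$ be the same
polynomial in $\hat U$ and the $\hat L_P$. By \eqref{Krel} and \eqref{LP},
\[
\hat L[vK]=[(Lv)K].
\]
By \eqref{Krel} and \eqref{PK}, $(L\alpha,\hat L\beta)$ is a Bailey pair whenever
$(\alpha,\beta)$ is a Bailey pair that begins with sufficiently many zeros. An arbitrary
$\beta$ differs from such a sequence by a finitely supported one. So the partner of
$\hat L\beta$ always differs from $L\alpha$ by a sequence in closed form. Hence
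\begin{equation}
\beta\in\cC\iff\hat L\beta\in\cC\qquad\text{whenever $L$ is solvable.}
\label{iff}
\end{equation}

Let $P\ne0$. Divide \eqref{PK} by $K_{m-1}$, and let $X$ be a root of $P$, or $\infty$ if
$\deg P<2$. This shows that the adjoint of $L_P$ has a right factor of order one. So $L_P$
is a product of two first-order operators and is solvable. By \eqref{iff}, $\cC$ is stable
under $E^{\pm1}$ and under multiplication and division by linear polynomials in $x$. Thus
$\cC$ is a submodule of $\cS$.

Now assume (ii), and suppose that $\beta\notin\cC$. Then $\cS/\cC$ contains the module
$\Gamma$ of a classical term.

We claim that $\Gamma$ also embeds in $\cH(N)$ for some solvable symmetric $N$. Choose
$d,e,p,\gamma$ and $c_i$, or $z$, so that the corresponding $\rho$ above describes $\Gamma$.
Replacing $c_i$ by $pc_i$ does not change $\Gamma$, so we may assume \eqref{N1}. Let $N$ be
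the direct sum of the translates of the resulting line $\ell$. In type I the proof of
Lemma~\ref{lem:4}(a) did not use \eqref{N2}, and in neither type did it use minimality.
So $H\cong\Gamma$, which proves the claim.

By \eqref{single} and a shift, $\Gamma$ is spanned by some $[vK]$ with $v\in N^+$. Let
$\beta'\notin\cC$ be a sequence corresponding to this class. The module $N'$ generated by
$v$ is symmetric and solvable. Choose $m$ with $\dim N'\le2m\le\dim N'+1$, and consider the
$2m+1$ operators
\[
1,\qquad L_1^i,\qquad L_1^{i-1}L_X\qquad(1\le i\le m).
\]
The coefficients of $T^{-i}$ in $L_1^i$ and $L_1^{i-1}L_X$ have ratio $q^{1-i}u$, so these
operators are linearly independent over $\C(U)$. Some nonzero left $\C[U]$-linear
combination $L$ of them therefore annihilates $v$.

The module of $L$ has dimension at most $2m$ and maps onto $N'$. The kernel has dimension at
most one, so $L$ is solvable. But $\hat L[vK]=0$, so $\hat L\beta'\in\cC$. This contradicts
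\eqref{iff}, and Theorem~\ref{thm:1} is proved. \qed

\begin{rem}
The operators used in this argument have only factors of dimension at most three. So the same
is true of $\alpha$ in any Bailey pair in closed form. Slater's pairs with period $4$ or $6$
are no exception, because their recurrences are reducible.
\end{rem}

\section{The WP--Bailey pairs}
\label{sec:6}

We now take $\kappa\ne0$ and prove Theorem~\ref{thm:2}. Let $\Gamma$ be the module of
$\beta$. Up to equivalence, the limit $b_3\to\infty$ of \eqref{W1} is
\begin{equation}
\Bigl(\frac{k^2}{ab_1b_2}\Bigr)^n\{b_1\}_n\{b_2\}_n .
\label{W0}
\end{equation}
This includes $\kappa^n$ (take $b_1b_2=k$) and \eqref{Kc} (take $b_1b_2=k^2/a$). By
Lemmas~\ref{lem:2} and~\ref{lem:4}, we may therefore suppose that $\Gamma$ is a factor of
$H^\circ$ for some minimal $N$.

We first show that $\dim H^\circ=1$. Let $\iota$ act on $\cV(N)$ by substituting
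$1/\kappa x$ for $x$ in the coefficients, while fixing every $vK_m$. This is consistent and
commutes with $T$ and $\sigma$, because $K_{m-1}/K_m$ and $TK/K$ lie in $\C(X,u)$. So
$\iota$ acts on $\cH(N)$, and \eqref{Krel} gives
\[
\iota E\iota=(\kappa/q)^2E^{-1}.
\]
Condition \eqref{wp} shows that $\Gamma$ is isomorphic to its conjugate under $\iota$.

A nonzero $\iota$-stable submodule contains a nonzero fixed vector, whose coefficients may be
taken in $\C[X]$. By \eqref{single} and Lemma~\ref{lem:5}, such a submodule contains
$H^\circ$. Apply this to $\Gamma'+\iota\Gamma'$, where $\Gamma'$ is a simple submodule of
$H^\circ$. It follows that $\Gamma'\cong\Gamma\cong\iota\Gamma'$.

Scale an isomorphism $\phi:\Gamma'\to\iota\Gamma'$ so that $(\iota\phi)^2=1$. Then either
$\Gamma'$ or the graph of $\phi$ is an $\iota$-stable line. This line contains $H^\circ$, so
$H^\circ\cong\Gamma$ has dimension one.

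\emph{Type I.} Here $\dim H=s-1$, where $s=D+\deg A_0$. Lemma~\ref{lem:1} excludes
$\deg A_0=0$ with $D>1$. By \eqref{codim} there are two possibilities:
\begin{itemize}
\item $s=2$ and $D=1$;
\item $s=3$, $D\le2$, and the end is resonant.
\end{itemize}
Write $A$ in the form \eqref{Aform}. Resonance means that $\prod a_i\in p^\Z$. In that case we
may assume that $\prod a_i=p$ when $m=l=0$. Indeed, we can multiply a zero of $A_0$ by $p$,
and we can multiply $\kappa$ by a power of $q$. Neither change affects $H^\circ$ or the
equivalence classes in the theorem.

Every nonzero $\nabla g$ now has degree at least $s$, so $\eta=[(w-1/w)tK']$ is not zero. If
$s=2$ it spans $H$. If $s=3$ it has order $1$, while the resonant order is $2$. In both cases
$\eta$ spans $H^\circ$.

The parameters that come from $\Phi$ are the $e$-th roots of $q^i/\xi$ and of $\kappa q^i\xi$,
for $0\le i<d$. Call the others $1/c_1,1/c_2,\dots$. The operator $E^{-1}$ multiplies $K'$ by
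\[
\frac{(1-\xi w^{\pm e})}{(1-\kappa q^{-1}\xi w^{\pm e})}.
\]
This multiplies $e$ of the parameters by $p$ and divides $e$ others by $p$. Put
\[
F(c)=\frac{1-c\xi}{1-\kappa\xi/cq}.
\]
Applying \eqref{NR} $e$ times, we find $E^{-1}\eta=\rho\,\eta$, with $\rho$ as follows:
\[
\begin{array}{c|c|c}
(s,d,e)&\rho&\text{condition}\\ \hline
(2,1,1)&F(c_1)F(c_2)/c_1c_2\rule{0pt}{14pt}&\text{none}\\[4pt]
(3,1,1)&F(c_1)F(c_2)F(c_3)F(c_4)&c_1c_2c_3c_4=\kappa/q\\[4pt]
(3,2,1)&-\dfrac1\kappa\,\dfrac{1-\xi^2/q}{1-\kappa^2\xi^2/q}\,F(c_1)F(c_2)
 &c_1c_2=\kappa^2\\[11pt]
(3,1,2)&\dfrac p\kappa\,\dfrac{(1+\xi)(1+\xi/p)}{(1+\kappa\xi/p)(1+\kappa\xi/q)}\,
 F(c_1^2)F(c_2^2)&c_1c_2=\kappa/p
\end{array}
\]
A factor $F(c)$ contributes a term equivalent to $\{b\}_n$, where $b=\kappa\gamma\sqrt a/c$.
The four rows therefore give \eqref{W0} with its limits, \eqref{W1}, \eqref{W2} and
\eqref{W3}.

\emph{Type II.} Here $\dim H=2D+\delta(A_0,B_0)$. By \eqref{codim} we have $D=1$, and either
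$\delta(A_0,B_0)=1$ with both ends resonant, or $\delta(A_0,B_0)=0$ with at least one end
resonant. We multiply $t$ by a rational function and, if necessary, exchange $N_1$ with
$\sigma N_1$. The resonance conditions then become
\[
S=\kappa\,\frac{1-cu}{1-c\kappa^2u}
\]
for a constant $c$, which is $0$ in the second case.

Put $\kappa'=\kappa/q$. For $(m,l)=(0,1)$ we have
\[
A=\kappa(1-cu)(1-x/u)(1-\kappa'xu),\qquad
B=(1-c\kappa\kappa'u)(1-xu)(1-\kappa'x/u).
\]
If $g(q^{-1/2}u)=1-x/u$, then $\nabla g$ is $1-x/u$ times a linear function of $u$. If
$g(q^{-1/2}u)=1/u-\kappa'x$, then $\nabla g$ is $1-\kappa'xu$ times a linear function of
$1/u$. Evaluate the first function at $u=1/x$ and $u=1/\kappa'x$, and the second at $u=x$ and
$u=\kappa'x$. Writing $[f]$ for $[f\,tK_{0,1}]$, we obtain
\begin{align*}
[(1-xu^\pm)]&=\frac{\kappa(1-x^2/q)(x-c)}{(1-\kappa'^2x^2)(x-\kappa c)}\,
[(1-x/u)(1-\kappa'xu)],\\
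[(1-x/u)(1-\kappa'xu)]&=
\frac{(1-x^2)(1-c\kappa\kappa'x)}{(1-\kappa\kappa'x^2)(1-c\kappa'x)}\,
[(1-\kappa'xu^\pm)].
\end{align*}
By \eqref{Krel}, the first of these classes is $E^{-1}[tK]$ and the last is $[tK]$. Hence
$E^{-1}[tK]=\rho\,[tK]$ with
\[
\rho=\frac{(1-x^2)(1-x^2/q)}{(1-\kappa^2x^2/q)(1-\kappa^2x^2/q^2)}\,
F(1/c)\,F(c\kappa^2/q).
\]
The submodule $\C(x)[tK]$ contains $[(t+\sigma t)K]$, so it contains $H^\circ$ by
Lemma~\ref{lem:5}. This gives \eqref{W4}, or its limit when $c=0$, and
Theorem~\ref{thm:2} is proved. \qed

\section{Concluding Remarks}
\label{sec:7}

The proof explains why the classical tables stop where they do. Passing to a period $d$ and a
root $q^{1/e}$ makes the Bailey kernel occupy $de$ parameters of a very-well-poised series. The
inequalities \eqref{two} allow only four parameters in all, which is the size of the
${}_6\psi_6$ sum. So if an identity with a single sum comes from inserting a pair in closed form
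into Bailey's lemma, its $\beta_n$ is one of \eqref{F1}--\eqref{F6} times a rational function of
$q^n$. There is no irreducible quartic or quintic analogue of the cubic pairs.

For $k=0$ the classification is complete. For $k\ne0$ it is not, since we have not treated
WP--Bailey pairs in which neither member is a well-poised term. Lemmas~\ref{lem:2}--\ref{lem:5}
still apply to them. When $\beta$ is an arbitrary term and its module is a factor of $H^\circ$,
they give $\dim H^\circ\le2$. What remains in that case is to decide which of these second-order
recurrences split over $\C(x)$.

\end{document}
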